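\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}

\title[Monotonicity in frequency without periodicity]
{Monotonicity in frequency for positive solutions of nonautonomous parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Lou, Peng and Zhou proved that the principal eigenvalue of a time-periodic parabolic operator with symmetric elliptic part is non-decreasing in the frequency. We show that this monotonicity holds for the decay rate of every positive solution over every finite time interval, with bounded measurable coefficients and no periodicity. For long-time exponents we give a necessary and sufficient condition for strict monotonicity, which covers almost periodic and stationary ergodic environments. The proof uses a Lyapunov functional for two solutions with different frequencies. It also applies to equations of $p$-Laplace type and to all partial sums of Floquet exponents in one space dimension. The statement on partial sums fails in every higher dimension.
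\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper concerns the linear parabolic problem
\begin{equation}\label{P}
\begin{cases}
\tau\partial_t u+L_tu=0, & x\in\Omega,\ t>s,\\
bu+(1-b)[A\nabla u]\cdot\mathbf n=0, & x\in\partial\Omega,\ t>s,\\
u(x,s)=f(x), & x\in\Omega,
\end{cases}
\end{equation}
with frequency $\tau>0$, a constant $b\in[0,1]$, outer normal $\mathbf n$, and
\[
L_tu=-e^{-m(x)}\dv\big[e^{m(x)}A(x,t)\nabla u\big]+V(x,t)u .
\]
No periodicity or recurrence in $t$ is imposed. The standing hypothesis is the following.
\begin{itemize}
\item[(H1)] $\Omega\subset\R^N$ is open and connected. If $b<1$, it is also bounded and Lipschitz. The coefficients $A,V$ are bounded and measurable on $\Omega\times\R$, the matrix $A$ is symmetric and uniformly positive definite, and $m$ is bounded and Lipschitz.
\end{itemize}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(\Omega,\mu)$, where $\mathrm d\mu=e^m\dd x$. Let $U_\tau(t,s)f$ be the weak solution of \eqref{P} at time $t$, and put
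\[
\Lambda_\tau(s,t;f)=-\tau\log\frac{\|U_\tau(t,s)f\|}{\|f\|},\qquad
\Lambda_\tau(s,t)=-\tau\log\|U_\tau(t,s)\|,
\]
\[
\underline\lambda(\tau)=\liminf_{T\to\infty}\frac{\Lambda_\tau(0,T)}T,\qquad
\overline\lambda(\tau)=\limsup_{T\to\infty}\frac{\Lambda_\tau(0,T)}T .
\]

Problem \eqref{P} describes a population at low density in an environment that changes at speed $\tau$. Physical time is $t/\tau$, so $\Lambda_\tau(s,t;f)/(t-s)$ is the mean rate of decline per unit of physical time. When the domain is bounded and the coefficients are periodic in $t$, both $\underline\lambda(\tau)$ and $\overline\lambda(\tau)$ equal the principal eigenvalue $\lambda(\tau)$ of $\tau\partial_t+L_t$.

Hutson, Mischaikow and Pol\'a\v cik \cite{HMP} conjectured that $\lambda(\tau)$ is monotone. Liu, Lou, Peng and Zhou \cite{LLPZ} proved this for regular periodic coefficients. When $A$ is independent of $t$, they also showed that $\lambda'(\tau)>0$ unless $V=V_0(x)+h(t)$. Later work treats the joint dependence on frequency and diffusion \cite{LL}, patch models \cite{LLS}, nonlocal dispersal \cite{SLLY} and systems \cite{Liu}, all in periodic media.

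Less is known without periodicity. Comparisons with time-averaged equations are proved in \cite{HSV,MS}. Expansions for slow and fast random switching in matrix models are given in \cite{MSS}. Berestycki, Nadin and Rossi \cite{BNR} introduced six generalized principal eigenvalues for arbitrary time dependence. Li, Lou and Wang \cite{LLW} asked how $\underline\lambda$ and $\overline\lambda$ depend on the frequency and the diffusion rate, and found their limits as $\tau\to0$ and $\tau\to\infty$ under suitable hypotheses.

Our first result shows that monotonicity needs neither periodicity nor a long-time limit.

\begin{theorem}\label{T1}
Assume {\rm(H1)}. Let $s<t$ and let $f\in L^2$ be nonnegative and nonzero. Then $\Lambda_\tau(s,t;f)$ is smooth and non-decreasing in $\tau>0$. More precisely:
\begin{itemize}
\item[(i)] If $f$ is an eigenfunction of $L_r$ for a.e.\ $r\in(s,t)$, then $\Lambda_\tau(s,t;f)$ does not depend on $\tau$.
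\item[(ii)] In all other cases $\partial_\tau\Lambda_\tau(s,t;f)>0$ on $(0,\infty)$.
\end{itemize}
For every nonnegative nonzero $g\in L^2$, the function
\begin{equation}\label{pair}
\tau\longmapsto-\tau\log\frac{\langle U_\tau(t,s)f,g\rangle}{\|f\|\,\|g\|}
\end{equation}
is also non-decreasing, with positive derivative in case {\rm(ii)}.
\end{theorem}

Since $U_\tau(t,s)$ preserves positivity, $\Lambda_\tau(s,t)$ is the infimum of $\Lambda_\tau(s,t;f)$ over these $f$. Hence $\Lambda_\tau(s,t)$, $\underline\lambda(\tau)$ and $\overline\lambda(\tau)$ are non-decreasing under (H1) alone. For smooth data on a bounded domain, this consequence can also be deduced from \cite{LLPZ} by reflecting the coefficients evenly in time. That argument does not apply to individual solutions. For bounded $\Omega$ and $m=0$, the choice $f=g=1$ in \eqref{pair} shows that a uniformly distributed population grows at a higher mean rate when the same sequence of environments unfolds more slowly, or at worst at the same rate.

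In Theorem \ref{T1} the $L^2$ norm cannot be replaced by any other $L^q$ norm with $1\le q<\infty$, and $f$ cannot be allowed to change sign (Section \ref{S3}). The examples in \cite[Section 3]{LLPZ} show that $m$ cannot be allowed to depend on $t$.

Strict inequalities may be lost as $t-s\to\infty$. To decide when this happens we add the hypothesis
\begin{itemize}
\item[(H2)] $\Omega$ is bounded and smooth, and $A$ is Lipschitz on $\overline\Omega\times\R$.
\end{itemize}
The potential $V$ is still only bounded and measurable. We call $e=(A,V)$ an \emph{environment} and write $e_r$ for its translate by $r$ in time. Let $\K$ be the set of environments obeying fixed bounds on the ellipticity constants, on the Lipschitz constant of $A$ and on $\|V\|_\infty$. With locally uniform convergence of $A$ and weak-$*$ convergence of $V$, it is compact and metrizable. Fix a compatible metric bounded by $1$.

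An environment is \emph{separable} if one positive function $\phi(x)$ is an eigenfunction of $L_t$ for a.e.\ $t\in\R$. When $A$ is independent of $t$, this means exactly that $V=V_0(x)+h(t)$. Let $\Sep\subset\K$ be the set of separable environments, and define
\[
\delta(s,t)=\frac1{t-s}\int_s^t\dist(e_r,\Sep)\dd r .
\]

\begin{theorem}\label{T2}
Assume {\rm(H1)} and {\rm(H2)}. For every compact interval $J\subset(0,\infty)$ and every $\epsilon>0$ there are $\eta,c,C>0$ such that, for all $e\in\K$, all $\sigma<\tau$ in $J$ and all $s<t$:
\begin{itemize}
\item[(i)] If $\delta(s,t)\le\eta$, then $0\le\Lambda_\tau(s,t)-\Lambda_\sigma(s,t)\le\epsilon(t-s)+C$.
\item[(ii)] If $\delta(s,t)\ge\epsilon$, then $\Lambda_\tau(s,t)-\Lambda_\sigma(s,t)\ge c(\tau-\sigma)(t-s)-C$.
\end{itemize}
In particular, if $\sigma\ne\tau$ and $t_n-s_n\to\infty$, then
\[
\frac{\Lambda_\tau(s_n,t_n)-\Lambda_\sigma(s_n,t_n)}{t_n-s_n}\to0
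\quad\Longleftrightarrow\quad\delta(s_n,t_n)\to0 .
\]
\end{theorem}

\begin{corollary}\label{C}
Assume {\rm(H1)} and {\rm(H2)}. Let $e$ be periodic or almost periodic in $t$, or a stationary ergodic random element of $\K$. Then the following alternative holds, almost surely in the random case:
\begin{itemize}
\item[(i)] If $e$ is separable, then $\underline\lambda$ and $\overline\lambda$ are constant.
\item[(ii)] If not, then on each compact subinterval of $(0,\infty)$ their difference quotients are bounded below by a positive constant.
\end{itemize}
\end{corollary}

The periodic case contains Theorems 1.1 and 1.2 of \cite{LLPZ}, and includes the equality case for time-dependent $A$. By Lemma \ref{bounds} below, $\Lambda_\tau(s,t)$ differs by a bounded amount from the increment of $-\tau\log\|u\|_{L^q}$ along a positive entire solution, for any $1\le q\le\infty$. Thus $\underline\lambda$ and $\overline\lambda$ are the exponents of \cite{LLW}. For the same reason, under (H2) and with $b=1$, the growth-rate formulas of \cite[Section 2.2]{BNR} show that all six generalized principal eigenvalues of $\partial_t+\tau^{-1}L_t$, multiplied by $\tau$, are non-decreasing in $\tau$.

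The proof of monotonicity does not use an adjoint problem, and it extends to the nonlinear equation
\begin{equation}\label{Pp}
\tau\partial_t(u^{p-1})-\tfrac1p\dv F_\xi(x,t,\nabla u)+V(x,t)u^{p-1}=0,\qquad 1<p<\infty .
\end{equation}
Here $\Omega$ is a bounded Lipschitz domain, the boundary condition is homogeneous Dirichlet or Neumann, and $V\in L^\infty$. The function $F$ is measurable in $(x,t)$. In $\xi$ it is convex, $C^1$, positively homogeneous of degree $p$ and uniformly comparable to $|\xi|^p$. The $p$-Laplacian corresponds to $F=|\xi|^p$.

\begin{theorem}\label{T3}
Let $\tau>\sigma>0$.
\begin{itemize}
\item[(i)] Let $u,v$ be nonnegative weak solutions of \eqref{Pp} on $[s,t]$ with frequencies $\tau,\sigma$ and the same initial value $f$, where $\|f\|_{L^p}=1$. If $u\le Cv$ for some constant $C$, then
\[
\|u(t)\|_{L^p}^{\tau}\le\|v(t)\|_{L^p}^{\sigma}.
\]
\item[(ii)] The condition $u\le Cv$ holds if $f$ lies between two positive multiples of $\phi$. Here $\phi=1$ in the Neumann case. In the Dirichlet case we assume that $F$ is independent of $t$, and $\phi$ is a nonnegative eigenfunction of $-\frac1p\dv F_\xi(x,\nabla\,\cdot\,)$.
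\item[(iii)] Suppose that \eqref{Pp}, at the frequencies $\tau,\sigma$ and with right-hand sides $\lambda(\tau)u^{p-1}$, $\lambda(\sigma)u^{p-1}$, has nonnegative nonzero $1$-periodic solutions $\varphi_\tau,\varphi_\sigma$ with $\varphi_\tau\le C\varphi_\sigma$. Then $\lambda(\sigma)\le\lambda(\tau)$.
\end{itemize}
\end{theorem}

This is an a priori statement. We do not discuss existence for \eqref{Pp}, and for $p\ne2$ we have not removed the comparability assumption.

Finally, consider \eqref{P} on a bounded domain with $1$-periodic coefficients. List the eigenvalues $\rho_1,\rho_2,\dots$ of the compact operator $U_\tau(1,0)$ by decreasing modulus and with algebraic multiplicity, adding zeros if necessary. Set $\lambda_j(\tau)=-\tau\log|\rho_j|$, so that $\lambda_1=\lambda$.

\begin{theorem}\label{T4}
Assume {\rm(H1)}, with $\Omega$ bounded and $A,V$ $1$-periodic in $t$.
\begin{itemize}
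\item[(i)] If $N=1$, then $\lambda_1(\tau)+\dots+\lambda_j(\tau)$ is non-decreasing in $\tau$ for every $j\ge1$.
\item[(ii)] For each $N\ge2$ this fails for $j=2$, on a ball with $A=I$, $m=0$ and a suitable smooth $V$.
\end{itemize}
\end{theorem}

The monotonicity statements all come from one fact. If $u,v$ are positive solutions with frequencies $\tau>\sigma$, then
\[
\int_\Omega\Big(\frac{u^\tau}{v^\sigma}\Big)^{p/(\tau-\sigma)}
\]
does not increase in time, where $p=2$ in the linear case. Several earlier ideas are related to this. Integrals of the form $\int u^a v^{-a'}$ are a classical tool for activator--inhibitor systems with unequal diffusivities \cite{MT}. Monotone quantities built from several heat flows are studied in \cite{BB}. Our test functions are of Picone type \cite{AH}. For two autonomous operators applied in succession, the monotonicity of the operator norm is a case of Araki's inequality \cite{Ar}, whose extension to more factors in \cite{SBT} involves complex powers.

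Section \ref{S2} contains the proofs of Theorems \ref{T1}, \ref{T3} and \ref{T4}(i). The counterexamples, including Theorem \ref{T4}(ii), are in Section \ref{S3}. Theorem \ref{T2} and Corollary \ref{C} are proved in Section \ref{S4}.

\section{Monotonicity of $\Lambda_\tau$}\label{S2}

For positive functions $u,v$ and $\tau>\sigma>0$ we use throughout the notation
\begin{equation}\label{z}
k=\frac{\log u-\log v}{\tau-\sigma},\qquad
z=\Big(\frac{u^\tau}{v^\sigma}\Big)^{1/(\tau-\sigma)}=ue^{\sigma k}=ve^{\tau k}.
\end{equation}
The gradients $\xi_1=\nabla\log u$, $\xi_2=\nabla\log v$ and $\zeta=\nabla\log z$ satisfy
\begin{equation}\label{grad}
\zeta-\xi_1=\sigma\nabla k,\qquad \zeta-\xi_2=\tau\nabla k .
\end{equation}
Since $u=z^{1-\sigma/\tau}v^{\sigma/\tau}$, H\"older's inequality gives
\begin{equation}\label{holder}
\|u\|_{L^p}^\tau\le\|z\|_{L^p}^{\tau-\sigma}\|v\|_{L^p}^\sigma,\qquad
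\langle u,g\rangle^\tau\le\langle z,g\rangle^{\tau-\sigma}\langle v,g\rangle^\sigma\quad(g\ge0).
\end{equation}

Let $W=W^{1,p}_0(\Omega)$ in the Dirichlet case and $W=W^{1,p}(\Omega)$ otherwise, and let $p'=p/(p-1)$. We need the following form of the chain rule of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{chain}
Let $Y\in C([s,t];L^{p'})$ be scalar or vector valued, with values in a convex set, and let $\partial_rY\in L^{p'}(s,t;W')$. Let $\Phi(x,\cdot)$ be convex and $C^1$ on that set. Suppose that $\Phi_Y(\cdot,Y)\in L^p(s,t;W)$ and that $E(r)=\int_\Omega\Phi(x,Y(r))\dd\mu$ is continuous. Then $E$ is absolutely continuous and $E'=\langle\partial_rY,\Phi_Y(\cdot,Y)\rangle$.
\end{lemma}

\begin{proof}
Put $\psi=\Phi_Y(\cdot,Y)$. By convexity,
\[
\langle Y(r+h)-Y(r),\psi(r)\rangle\le E(r+h)-E(r)\le\langle Y(r+h)-Y(r),\psi(r+h)\rangle .
\]
Divide by $h>0$, integrate over $r\in(r_1,r_2-h)$ and let $h\to0$. The difference quotients of $Y$ converge in $L^{p'}(W')$, and the translates of $\psi$ converge in $L^p(W)$. Hence $E(r_2)-E(r_1)=\int_{r_1}^{r_2}\langle\partial_rY,\psi\rangle\dd r$.
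\end{proof}

\subsection{The linear case}
Here $p=2$. Write $|\xi|_A^2=A\xi\cdot\xi$. The operator $L_r$ is defined on $W$ by the form
\[
a_r(\phi,\psi)=\int_\Omega\big(A\nabla\phi\cdot\nabla\psi+V\phi\psi\big)\dd\mu
+\frac b{1-b}\int_{\partial\Omega}\phi\psi\,e^m\dd S ,
\]
with the last term omitted when $b=1$.

We use the standard theory of weak solutions \cite{Aro,DL}. The space $X=L^2(s,t;W)\cap H^1(s,t;W')$ embeds in $C([s,t];L^2)$, and
\begin{equation}\label{iso}
u\longmapsto(\tau\partial_ru+L_ru,\ u(s))
\end{equation}
is an isomorphism from $X$ onto $L^2(s,t;W')\times L^2$. The weak maximum principle holds. By the Harnack inequality, a solution with nonnegative nonzero initial value is continuous and positive in $\Omega\times(s,\infty)$. We call it a \emph{positive solution issued at time $s$}.

\begin{lemma}\label{key}
Let $f\ge0$, $f\ne0$ and $\tau>\sigma>0$. Put $u=U_\tau(\cdot,s)f$ and $v=U_\sigma(\cdot,s)f$. Then
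\begin{equation}\label{keyineq}
\|z(t)\|^2+2(\tau+\sigma)\int_s^t\!\!\int_\Omega z^2|\nabla k|_A^2\dd\mu\dd r\le\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Adding a constant to $V$ changes neither $z$ nor $\nabla k$, so we may assume $V\ge0$. Let $u_n=U_\tau(\cdot,s)\min\{f,n\}$ and $v_n=v+1/n$. Then $0\le u_n\le n$. Define $k_n,z_n$ from $u_n,v_n$ by \eqref{z}. We have $z_n^2=\Phi(u_n,v)$, where
\[
\Phi(y_1,y_2)=y_1^\alpha(y_2+1/n)^{2-\alpha},\qquad\alpha=\frac{2\tau}{\tau-\sigma}>2 .
\]
A function $y_1^\alpha y_2^{-\beta}$ with $\beta>0$ and $\alpha>\beta+1$ is convex on the positive quadrant. Indeed, its Hessian has positive diagonal, and its determinant has the sign of $\alpha\beta(\alpha-\beta-1)$. So $\Phi$ is convex on $[0,n]\times[0,\infty)$. On this strip its first derivatives are $C^1$, Lipschitz and $O(y_1)$. Lemma \ref{chain} therefore applies to $Y=(u_n,v)$. Since
\[
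\Phi_{y_1}=\frac{2\tau}{\tau-\sigma}\frac{z_n^2}{u_n},\qquad
\Phi_{y_2}=-\frac{2\sigma}{\tau-\sigma}\frac{z_n^2}{v_n},
\]
the equations for $u_n$ and $v$ give
\begin{equation}\label{test}
\frac{\tau-\sigma}2\frac{\mathrm d}{\mathrm dr}\|z_n\|^2
=-a_r\Big(u_n,\frac{z_n^2}{u_n}\Big)+a_r\Big(v,\frac{z_n^2}{v_n}\Big).
\end{equation}
The potential and boundary terms on the right are integrals of $-z_n^2(1-v/v_n)$ against nonnegative measures, so they are nonpositive. By \eqref{grad} for the pair $u_n,v_n$, the integrand of the gradient terms is
\begin{equation}\label{alg}
\begin{split}
z_n^2\big[-A\xi_1\cdot(2\zeta-\xi_1)+A\xi_2\cdot(2\zeta-\xi_2)\big]
&=z_n^2\big[|\zeta-\xi_1|_A^2-|\zeta-\xi_2|_A^2\big]\\
&=-(\tau^2-\sigma^2)z_n^2|\nabla k_n|_A^2 .
\end{split}
\end{equation}
At time $s$ we have $u_n\le v_n$, and hence $z_n\le u_n\le f$. Integrating in time proves \eqref{keyineq} for $z_n,k_n$.

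Now $u_n\to u$ in $X$. Along a subsequence, $u_n$, $\nabla u_n$ and $u_n(t)$ converge almost everywhere. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Normalize $\|f\|=\|g\|=1$. The isomorphism \eqref{iso} is affine in $\tau$, so $\tau\mapsto U_\tau(\cdot,s)f\in X$ is smooth. Let $M(\tau)$ denote either $\Lambda_\tau(s,t;f)$ or the function \eqref{pair}. In both cases $M$ is smooth. By \eqref{holder} and Lemma \ref{key},
\begin{equation}\label{quot}
\frac{M(\tau)-M(\sigma)}{\tau-\sigma}\ge-\log\|z(t)\|\ge\frac{1-\|z(t)\|^2}2
\ge(\tau+\sigma)\int_s^t\!\!\int_\Omega z^2|\nabla k|_A^2\dd\mu\dd r .
\end{equation}
This proves monotonicity.

If $L_rf=\nu(r)f$ for a.e.\ $r$, then $\nu(r)=a_r(f,f)$ is bounded and measurable, and $U_\tau(t,s)f=\exp(-\frac1\tau\int_s^t\nu)f$. This gives (i).

For (ii), fix $\sigma$ and let $\dot v$ be the derivative of $U_\tau(\cdot,s)f$ at $\tau=\sigma$. Put $\kappa=\dot v/v$, which belongs to $W^{1,1}_{\rm loc}(\Omega)$ for a.e.\ $r$. Along a sequence $\tau\downarrow\sigma$, the quotient $(u-v)/(\tau-\sigma)$ and its gradient converge a.e.\ to $\dot v$ and $\nabla\dot v$. Therefore $k\to\kappa$, $\nabla k\to\nabla\kappa$ and $z\to ve^{\sigma\kappa}$ a.e. By \eqref{quot} and Fatou's lemma,
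\[
M'(\sigma)\ge2\sigma\int_s^t\!\!\int_\Omega v^2e^{2\sigma\kappa}|\nabla\kappa|_A^2\dd\mu\dd r .
\]

Suppose $M'(\sigma)=0$. Since $\Omega$ is connected, $\kappa$ depends only on $r$. It equals $\langle\dot v,\psi\rangle/\langle v,\psi\rangle$ for any nonnegative nonzero $\psi\in C_c^\infty(\Omega)$, so $\kappa\in H^1_{\rm loc}(s,t)$. Insert $\dot v=\kappa v$ in the differentiated equation
\[
\sigma\partial_r\dot v+L_r\dot v=-\partial_rv .
\]
This gives $\partial_rv=-\sigma\kappa'v$. Thus $v(r)/\|v(r)\|$ is independent of $r$, and by continuity at $r=s$ it equals $f$. It follows that $f\in W$ and $L_rf=\sigma^2\kappa'(r)f$ for a.e.\ $r$, which is case (i).
\end{proof}

\begin{remark}\label{mixed}
The proof is unchanged on a convex polytope with the Dirichlet condition on some faces and the Neumann or Robin condition on the others. One takes for $W$ the functions in $H^1$ whose trace vanishes on the Dirichlet faces.
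\end{remark}

\subsection{The case of $p$-Laplace type}
In this subsection $\mu$ is Lebesgue measure. A weak solution of \eqref{Pp} is a function in $L^p(s,t;W)\cap C([s,t];L^p)$ satisfying the equation in $L^{p'}(s,t;W')$. We suppress the arguments $x,t$ of $F$.

\begin{lemma}\label{keyp}
Let $u,v$ be weak solutions of \eqref{Pp} with frequencies $\tau>\sigma>0$, and suppose $0\le u\le Cv$. Define $z$ by \eqref{z} where $u>0$, and put $z=0$ elsewhere. Then $\int_\Omega z^p$ is non-increasing in time.
\end{lemma}

\begin{proof}
Let $Y=(u^{p-1},v^{p-1})$ and $\alpha=p'\tau/(\tau-\sigma)$. Then $z^p=\Phi(Y)$ with $\Phi=Y_1^\alpha Y_2^{p'-\alpha}$. Since $p'>1$, this function is convex and $C^1$ on the cone $\{0\le Y_1\le C^{p-1}Y_2\}$. Its derivatives are
\[
\frac{p'\tau}{\tau-\sigma}\,z^pu^{1-p}\qquad\text{and}\qquad-\frac{p'\sigma}{\tau-\sigma}\,z^pv^{1-p}.
\]
As functions of $(u,v)$, both are homogeneous of degree one and $C^1$ on $\{u\ge0,\ v>0\}$. They are therefore Lipschitz on $\{0\le u\le Cv\}$ and define elements of $L^p(s,t;W)$. On $\{u=0\}$ they vanish, and so do their gradients a.e.

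Apply Lemma \ref{chain}. The terms containing $V$ cancel, and we obtain
\[
\frac{\tau-\sigma}{p'}\frac{\mathrm d}{\mathrm dr}\int_\Omega z^p
=-\frac1p\int_{\{u>0\}}\Big[F_\xi(\nabla u)\cdot\nabla(z^pu^{1-p})-F_\xi(\nabla v)\cdot\nabla(z^pv^{1-p})\Big].
\]
By homogeneity and Euler's identity $F_\xi(\xi)\cdot\xi=pF(\xi)$,
\[
\tfrac1pF_\xi(\nabla u)\cdot\nabla(z^pu^{1-p})=z^p\big[F(\xi_1)+F_\xi(\xi_1)\cdot(\zeta-\xi_1)\big].
\]
The same formula holds for $v$ with $\xi_2$ in place of $\xi_1$. By \eqref{grad}, the difference of the two brackets is
\[
\big[F(\xi_1)-F(\xi_2)-F_\xi(\xi_2)\cdot(\xi_1-\xi_2)\big]
+\frac\sigma{\tau-\sigma}\big(F_\xi(\xi_1)-F_\xi(\xi_2)\big)\cdot(\xi_1-\xi_2).
\]
Both terms are nonnegative because $F$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (i) follows from Lemma \ref{keyp} and \eqref{holder}, since $z(s)=f$.

For (iii), apply Lemma \ref{keyp} on $[0,1]$ to
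\[
u=e^{-\lambda(\tau)t/((p-1)\tau)}\varphi_\tau,\qquad v=e^{-\lambda(\sigma)t/((p-1)\sigma)}\varphi_\sigma .
\]
Since the eigenfunctions are periodic and nonzero, after a shift in time we may assume $z(0)\ne0$. The claim then follows from
\[
z(1)=\exp\Big(-\frac{\lambda(\tau)-\lambda(\sigma)}{(p-1)(\tau-\sigma)}\Big)z(0).
\]

For (ii), note that in both cases $-\frac1p\dv F_\xi(\nabla\phi)=\nu\phi^{p-1}$ in $W'$ with a constant $\nu\ge0$. Let $c_1\phi\le f\le c_2\phi$. It suffices to show that, at any frequency, $u$ stays between two positive multiples of $\phi$ on $[s,t]$. Multiplying $u$ by an exponential in time adds an arbitrary constant to $V$.

For the upper bound we may thus take $V\ge0$. Apply Lemma \ref{chain} with $Y=u^{p-1}$ and
\[
\Phi=\int_0^Y(y^{1/(p-1)}-c_2\phi)_+\dd y,
\]
so that the test function is $w=(u-c_2\phi)_+$. Since $F_\xi$ is monotone,
\[
\tau E'\le-\int_\Omega\big(\nu(c_2\phi)^{p-1}+Vu^{p-1}\big)w\le0 .
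\]
As $E(s)=0$, we get $u\le c_2\phi$.

For the lower bound take $V\le-\nu$ and $\Phi=\int_Y^\infty(c_1\phi-y^{1/(p-1)})_+\dd y$. The test function is $-w$, where now $w=(c_1\phi-u)_+$. In the same way,
\[
\tau E'\le\nu\int_\Omega\big((c_1\phi)^{p-1}-u^{p-1}\big)w\le C_p\,\nu E .
\]
For the last inequality, observe that both integrands are homogeneous of degree $p$ in $(u,\phi)$, are positive for $0\le u<c_1\phi$, and vanish to exactly second order as $u\uparrow c_1\phi$. Gronwall's lemma gives $E\equiv0$, that is, $u\ge c_1\phi$.
\end{proof}

\subsection{The case $N=1$}
We use the antisymmetrization of Karlin and McGregor \cite{KM}.

\begin{proof}[Proof of Theorem \ref{T4}(i)]
The tensor power $U_\tau(t,s)^{\otimes j}$ is the solution operator of \eqref{P} on the cube $\Omega^j$, with coefficients
\[
\operatorname{diag}\big(A(x_1,t),\dots,A(x_j,t)\big),\qquad\sum_iV(x_i,t),\qquad\sum_im(x_i).
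\]
Consider restriction to the simplex $\Sigma=\{x\in\Omega^j:x_1<\dots<x_j\}$. Up to a constant factor, it is a unitary map from the antisymmetric functions in $L^2(\Omega^j)$ onto $L^2(\Sigma)$. It maps the antisymmetric elements of the form domain onto the functions in $H^1(\Sigma)$ that vanish on the faces $x_i=x_{i+1}$, and also on the remaining faces if $b=1$. Hence $\bigwedge^jU_\tau(t,s)$ is unitarily equivalent to the solution operator of a mixed problem on $\Sigma$.

By Theorem \ref{T1} and Remark \ref{mixed}, $-\frac\tau n\log\|\bigwedge^jU_\tau(n,0)\|$ is non-decreasing in $\tau$ for each $n$. The spectral radius of $\bigwedge^jU_\tau(1,0)$ is $|\rho_1\cdots\rho_j|$. Letting $n\to\infty$ gives the result.
\end{proof}

\section{Non-monotonicity in other settings}\label{S3}

The two examples below mark the limits of Theorems \ref{T1} and \ref{T4}(i).

\begin{example}[Theorem \ref{T1} fails in $L^q$ for $q\ne2$]
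Let $1\le q<\infty$ with $q\ne2$. Take $\Omega=(0,\pi)$, $b=0$, $A=1$, $m=0$ and
\[
f=e^{\cos x},\qquad V=\frac{f''}f-\epsilon(q-2)\cos x .
\]
Let $u=U_1(\cdot,0)f$. It is smooth up to $t=0$, since the data are even and $2\pi$-periodic. Put $h(t)=\log(\|u(t)\|_{L^q}/\|f\|_{L^q})$. The $L^q$ version of $\Lambda_\tau(0,1;f)$ is $-\tau h(1/\tau)$. If this were non-decreasing, we would have $h''(0)\ge0$.

Set $w=\partial_t\log u$ and $\varrho=u^q/\int u^q$. Then $h'=\int\varrho w$ and $w_t=w_{xx}+2(\log u)_xw_x$. Integration by parts gives
\[
h''=q\operatorname{Var}_\varrho(w)+(2-q)\int\varrho\,(\log u)_xw_x .
\]
At $t=0$ we have $w=\epsilon(q-2)\cos x$, so
\[
h''(0)=(q-2)^2\Big(q\epsilon^2\operatorname{Var}_\varrho(\cos x)-\epsilon\int\varrho\sin^2x\Big).
\]
This is negative for small $\epsilon>0$.
\end{example}

\begin{example}[Proof of Theorem \ref{T4}(ii), and sign-changing data]
We begin with matrices, writing $\spr$ for the spectral radius. Let
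\[
M_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
M_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
M_3=\tfrac12\log\big(e^{-M_2}e^{-2M_1}e^{-M_2}\big).
\]
All three are symmetric and traceless. Their sum $S$ is nonzero, because
\[
\operatorname{tr}e^{2M_3}=2\cosh^22\ne2\cosh(2\sqrt2)=\operatorname{tr}e^{-2(M_1+M_2)} .
\]
Extend the $M_i$ by zeros to $N\times N$ matrices and put $P(T)=e^{-TM_3}e^{-TM_2}e^{-TM_1}$. By the choice of $M_3$, the matrix $P(1)$ is orthogonal. On the other hand $P(T)=I-TS+O(T^2)$, and $S$ has a negative eigenvalue. So we can fix $T_0\in(0,1)$ with
\begin{equation}\label{spr}
\spr P(T_0)>1=\spr P(1).
\end{equation}

Let $\Omega$ be the unit ball of $\R^N$, $N\ge2$, and let $b=1$, $A=I$, $m=0$. Let $\nu_1<\nu_2$ be the first two distinct Dirichlet eigenvalues of $-\Delta$. The first eigenfunction $\phi_1$ is radial, and the second eigenspace has the form $E=\{R(|x|)\,y\cdot x:y\in\R^N\}\cong\R^N$.

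Put $Q_i(x)=c_N\,x\cdot M_ix$. Since $M_i$ is traceless, $\langle Q_i\phi_1,\phi_1\rangle=0$. For the same reason, the spherical mean of $(x\cdot M_ix)x_lx_{l'}$ is a fixed positive multiple of $|x|^4(M_i)_{ll'}$. We choose $c_N$ so that the compression to $E$ of multiplication by $Q_i$ is $M_i$. Let $V=3\epsilon Q_i$ on the $i$-th third of each period, and let $\tau=\epsilon/T$.

On the antisymmetric functions of $(x,x')\in\Omega^2$ define
\[
H=-\Delta_x-\Delta_{x'}-\nu_1-\nu_2,\qquad B_i=Q_i(x)+Q_i(x').
\]
Then $H\ge0$ has discrete spectrum and kernel $\phi_1\wedge E$. Let $\Pi$ be the orthogonal projection onto this kernel, on which $\Pi B_i\Pi=M_i$. We have
\[
{\textstyle\bigwedge^2}U_\tau(1,0)=e^{-(\nu_1+\nu_2)/\tau}\,G_3G_2G_1,\qquad
G_i=\exp\Big(-\frac T{3\epsilon}H-TB_i\Big).
\]
Since $e^{-rH}\to\Pi$ in norm as $r\to\infty$, dominated convergence in the Dyson series gives $G_i\to e^{-TM_i}\Pi$ in norm as $\epsilon\to0$. The spectral radius is continuous on compact operators. Hence, for fixed $T$,
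\[
(\lambda_1+\lambda_2)(\epsilon/T)=\nu_1+\nu_2-\frac\epsilon T\big(\log\spr P(T)+o(1)\big).
\]
By \eqref{spr}, for small $\epsilon$ we get $(\lambda_1+\lambda_2)(\epsilon/T_0)<(\lambda_1+\lambda_2)(\epsilon)$, although $\epsilon/T_0>\epsilon$. Mollifying $V$ in time changes the two period maps arbitrarily little in norm, so $V$ can be taken smooth. This proves Theorem \ref{T4}(ii).

The potential is even in $x$. The same limit on odd functions, where $-\Delta-\nu_2\ge0$ has kernel $E$, gives for $f=R(|x|)\,y\cdot x$ with $|y|=1$
\[
\Lambda_{\epsilon/T}(0,1;f)=\nu_2-\frac\epsilon T\big(\log|P(T)y|+o(1)\big).
\]
Choose $y$ with $|P(T_0)y|>1$. Since $|P(1)y|=1$, Theorem \ref{T1} fails for this sign-changing $f$.
\end{example}

\section{Asymptotic behavior of $\Lambda_\tau$ on long time intervals}\label{S4}

In this section (H1) and (H2) hold, and all frequencies lie in a fixed compact interval $J\subset(0,\infty)$. Unless otherwise indicated, constants depend only on $\Omega,m,b,\K$ and $J$. If $b<1$, let $\omega=1$. If $b=1$, let $\omega>0$ be the first Dirichlet eigenfunction of $-\Delta$, which is comparable to $\dist(x,\partial\Omega)$. Note that an environment is separable if and only if the equation has a positive solution of the form $\gamma(t)\phi(x)$ on all of $\R$, at one frequency or equivalently at every frequency.

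The first lemma collects standard facts from the theory of principal Floquet bundles; compare \cite{HPS}. We derive them from the $W^{2,1}_q$ estimates, the strong maximum principle, the Hopf lemma and the interior Harnack inequality \cite{Lie}.

\begin{lemma}\label{bounds}
\begin{itemize}
\item[(a)] For $s<t$, the map $(e,\tau)\mapsto U_\tau(t,s)$ is norm continuous from $\K\times J$ to the bounded operators $L^2\to C^1(\overline\Omega)$.
\item[(b)] Let $u$ be a positive solution issued at time $s-1$. For $s\le r\le t$,
\begin{gather*}
C^{-1}\omega\le\frac{u(r)}{\|u(r)\|}\le C\omega,\qquad
\Big|\log\frac{\|u(t)\|}{\|u(r)\|}\Big|\le C(1+t-r),\\
\Big|\Lambda_\tau(r,t)+\tau\log\frac{\|u(t)\|}{\|u(r)\|}\Big|\le C .
\end{gather*}
\item[(c)] Let $(e^n,\tau_n)\to(e,\tau)$. Let $u_n$ be corresponding positive solutions, issued at times tending to $-\infty$, with $\|u_n(0)\|=1$. Then a subsequence converges locally uniformly on $\overline\Omega\times\R$ to a positive solution for $(e,\tau)$.
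\item[(d)] The set $\Sep$ is closed.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(e^n,\tau_n)\to(e,\tau)$, and let $u_n$ be corresponding solutions on an open interval $I$, bounded in $L^\infty_{\rm loc}(I;L^2)$. By the $W^{2,1}_q$ estimates with $q>N+2$, along a subsequence $u_n$ and $\nabla u_n$ converge locally uniformly on $\overline\Omega\times I$. Passing to the limit in the weak formulation shows that the limit solves the problem for $(e,\tau)$.

Suppose in addition that $u_n(s)=f_n\rightharpoonup f$ in $L^2$. Then $u_n$ is bounded in $X$, so the limit has initial value $f$. Thus $u_n(t)\to U_\tau(t,s)f$ in $C^1(\overline\Omega)$. Since the unit ball of $L^2$ is weakly compact, (a) follows.

We next show that, for $f\ge0$ and all $r$,
\begin{equation}\label{IU}
C^{-1}\langle f,\omega\rangle\omega\le U_\tau(r+1,r)f\le C\langle f,\omega\rangle\omega .
\end{equation}
The set $\K$ is invariant under translation and reversal of time. So we may take $r=0$, and uniform bounds for solution operators also hold for their adjoints.

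By (a), $|U_\tau(1,\frac12)h|\le C\|h\|\omega$ for $h\in L^2$. By duality, $\|U_\tau(\frac12,0)f\|\le C\langle f,\omega\rangle$. Together these give the upper bound.

For the lower bound fix a ball $B\Subset\Omega$. The strong maximum principle, the Hopf lemma and (a) give $U_\tau(1,\frac23)\mathbf 1_B\ge c\,\omega$, uniformly on the compact set $\K\times J$. By duality, $\int_BU_\tau(\frac13,0)f\dd\mu\ge c\langle f,\omega\rangle$. The Harnack inequality then gives $U_\tau(\frac23,0)f\ge c'\langle f,\omega\rangle\mathbf 1_B$. Applying $U_\tau(1,\frac23)$ proves \eqref{IU}.

The first estimate in (b) follows from \eqref{IU}, and then so does $\|u(r+1)\|\ge c\|u(r)\|$. Combined with the energy bound $\|U_\tau(t,r)\|\le e^{C(t-r)}$, this gives the second estimate, and also the third when $t\le r+1$. If $f\ge0$ and $\|f\|=1$, then
\[
U_\tau(r+1,r)f\le C\omega\le C'\,u(r+1)/\|u(r)\| .
\]
By comparison, $\|U_\tau(t,r)\|\le C'\|u(t)\|/\|u(r)\|$ for $t\ge r+1$. The reverse bound holds with constant $1$. This proves (b).

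Part (c) follows from (b) and the first paragraph. Part (d) follows from (c), because a limit of solutions of the form $\gamma(t)\phi(x)$ has the same form.
\end{proof}

Let $u,v$ be positive solutions issued at time $s-1$, with frequencies $\tau>\sigma$. For $r\ge s$ define $k,z$ by \eqref{z}, and set
\[
Z=\frac{z^2}{\|z\|^2},\qquad D(r)=\int_\Omega Z|\nabla k|_A^2\dd\mu,\qquad
\Gamma(r)=\sigma\log\|v(r)\|-\tau\log\|u(r)\| .
\]
By Lemma \ref{bounds}(b), $u/v$ is bounded above and away from zero on bounded time intervals. For $\psi\in C^1(\overline\Omega)$ we may therefore test the two equations with $\psi z^2/u$ and $\psi z^2/v$. The potential and boundary terms now cancel exactly, and the computation \eqref{test}--\eqref{alg} gives
\[
\frac{\mathrm d}{\mathrm dr}\int_\Omega\psi z^2\dd\mu
=-2\int_\Omega z^2A\nabla k\cdot\nabla\psi\dd\mu-2(\tau+\sigma)\int_\Omega\psi z^2|\nabla k|_A^2\dd\mu .
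\]
Consequently
\begin{equation}\label{speed}
\frac{\mathrm d}{\mathrm dr}\log\|z\|=-(\tau+\sigma)D,\qquad
\Big|\frac{\mathrm d}{\mathrm dr}\int_\Omega\psi Z\dd\mu\Big|\le C\|\psi\|_{C^1}\big(\sqrt D+D\big).
\end{equation}

Write $\hat u=u/\|u\|$ and $\hat v=v/\|v\|$. Then $z=e^{-\Gamma/(\tau-\sigma)}(\hat u/\hat v)^{\tau/(\tau-\sigma)}\hat v$, so Lemma \ref{bounds}(b) gives $|(\tau-\sigma)\log\|z\|+\Gamma|\le C$. Using that lemma again together with \eqref{speed}, we find
\begin{equation}\label{gap}
\Lambda_\tau(s,t)-\Lambda_\sigma(s,t)=\Gamma(t)-\Gamma(s)+O(1)=(\tau^2-\sigma^2)\int_s^tD\dd r+O(1),
\end{equation}
with uniform error terms.

\begin{lemma}\label{rigid}
For every $\epsilon>0$ there are $\ell\ge1$ and $c>0$ with the following property. If $\dist(e,\Sep)\ge\epsilon$, $\sigma<\tau$ lie in $J$, and $u,v$ are positive solutions issued at time $-\ell-1$, then $\int_{-\ell}^\ell D\dd r\ge c$.
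\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{close}
\|\sqrt Z-\hat v\|^2\le CD ,
\end{equation}
with $C$ independent of $\tau-\sigma$. The function $\omega$ is the ground state of the Dirichlet or Neumann Laplacian. The spectral gap of that operator gives
\[
\inf_{a\in\R}\int_\Omega\omega^2(h-a)^2\le C\int_\Omega\omega^2|\nabla h|^2\qquad\text{whenever }\omega h\in W .
\]
Take $h=\sqrt Z/\hat v$. At each time this is a constant multiple of $e^{\tau k}$. So $h$ and $\omega\nabla h$ are bounded, which implies $\omega h\in W$, and $\hat v^2|\nabla h|^2=\tau^2Z|\nabla k|^2$. Since $\hat v$ is comparable to $\omega$,
\[
1-\langle\sqrt Z,\hat v\rangle^2=\inf_{a\in\R}\|\sqrt Z-a\hat v\|^2\le CD .
\]
Both $\sqrt Z$ and $\hat v$ are nonnegative unit vectors, so \eqref{close} follows.

Suppose the lemma is false. Then there are environments $e^n$ with $\dist(e^n,\Sep)\ge\epsilon$, frequencies $\sigma_n<\tau_n$, and solutions $u_n,v_n$ issued at time $-n-1$, such that $\int_{-n}^nD_n\to0$. Normalize $\|v_n(0)\|=1$, which does not change $D_n$. By Lemma \ref{bounds}(c) we may assume that $e^n\to e$, $\sigma_n\to\sigma$ and $v_n\to v$, where $v$ is a positive solution on $\R$ for $(e,\sigma)$.

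By \eqref{close}, $Z_n\to\hat v^2$ in $L^1_{\rm loc}(\R;L^1(\Omega))$. By \eqref{speed}, $\int\psi\hat v^2\dd\mu$ is then constant in time for every $\psi\in C^1(\overline\Omega)$. So $\hat v$ is independent of time, and $e\in\Sep$. This contradicts $\dist(e,\Sep)\ge\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take positive solutions $u,v$ issued at time $s-1$, with frequencies $\tau,\sigma$.

(i) The lower bound follows from Theorem \ref{T1}. For the upper bound fix $\ell\ge1$. In a separable environment with $L_r\phi=\nu(r)\phi$, Lemma \ref{bounds}(b) applied to the product solution gives
\[
\Big|\Lambda_\tau(0,\ell)-\int_0^\ell\nu\Big|\le C\qquad\text{for all }\tau\in J .
\]
By Lemma \ref{bounds}(a), $\Lambda_\tau(0,\ell)$ is bounded and uniformly continuous on $\K\times J$. Hence there is $C_\ell>0$ such that every $e\in\K$ satisfies
\[
\Lambda_\tau(0,\ell)-\Lambda_\sigma(0,\ell)\le2C+1+C_\ell\dist(e,\Sep).
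\]
Apply this to $e_r$ and use Lemma \ref{bounds}(b). For $r\ge s$ we get
\[
\Gamma(r+\ell)-\Gamma(r)\le C_0+C_\ell\dist(e_r,\Sep),
\]
where $C_0$ does not depend on $\ell$. Integrate over $r\in(s,t)$. The left side becomes
\[
\int_t^{t+\ell}\Gamma-\int_s^{s+\ell}\Gamma=\ell\big(\Gamma(t)-\Gamma(s)\big)+O(\ell^2).
\]
By \eqref{gap},
\[
\Lambda_\tau(s,t)-\Lambda_\sigma(s,t)\le\frac{C_0+C_\ell\,\delta(s,t)}\ell\,(t-s)+C\ell .
\]
It remains to choose $\ell\ge2C_0/\epsilon$ and $\eta=C_0/C_\ell$.

(ii) Take $\ell,c$ from Lemma \ref{rigid} with $\epsilon/2$ in place of $\epsilon$. Since the metric is bounded by $1$, the set of $r\in(s,t)$ with $\dist(e_r,\Sep)\ge\epsilon/2$ has measure at least $\epsilon(t-s)/2$. For each such $r$ in $(s+\ell,t-\ell)$ we have $\int_{r-\ell}^{r+\ell}D\ge c$. Integrating in $r$ gives
\[
2\ell\int_s^tD\dd r\ge c\Big(\frac\epsilon2(t-s)-2\ell\Big).
\]
The claim now follows from \eqref{gap}.
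\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The set $\Sep$ is closed and invariant under translations. If $e\in\Sep$, then $\delta\equiv0$, and Theorem \ref{T2}(i) with arbitrary $\epsilon$ gives (i).

Let $e\notin\Sep$ be periodic or almost periodic. The closure of its orbit in $\K$ is a compact minimal set, so it does not meet $\Sep$. Hence $\inf_r\dist(e_r,\Sep)>0$. In the ergodic case $\Sep$ has probability $0$ or $1$. If the probability is $0$, Birkhoff's theorem gives $\delta(0,T)\to\mathbb E\dist(e,\Sep)>0$ almost surely.

In each of these cases Theorem \ref{T2}(ii) yields
\[
\Lambda_\tau(0,T)\ge\Lambda_\sigma(0,T)+c(\tau-\sigma)T-C
\]
for all large $T$ and all $\sigma<\tau$ in $J$. Dividing by $T$ and taking lower and upper limits proves (ii).
\end{proof}

\end{document}
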